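\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Secant Varieties of the Varieties of Hypersurfaces with Many Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X_{n-1,\lambda}$ be the variety of forms of degree $d$ in $n$ variables that factor according to a partition $\lambda$ of $d$. Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin conjectured a formula for the dimension of each secant variety $\sigma_\ell(\X_{n-1,\lambda})$. We prove their conjecture, for every $\ell$, whenever no factor accounts for more than a certain fraction of the dimension of $\X_{n-1,\lambda}$. The fraction depends only on $n$, and the degrees of the factors are arbitrary. For each $n$ this settles the conjecture for almost all partitions, and determines how many reducible forms of the given type are needed to write a general form. The proof reduces the question to a factorization problem for one truncated power series. The same method shows that general products of linear forms of a common degree have the Hilbert series predicted by Fr\"oberg, once their number exceeds a bound depending only on $n$.
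\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero, and let $[S]_d$ be the space of forms of degree $d$ in $S=\kk[x_1,\dots,x_n]$, where $n\ge3$. A partition $\lambda=[d_1,\dots,d_r]$ of $d$, with $d_1\ge\dots\ge d_r\ge1$ and $r\ge2$, determines the variety
\[
\X_{n-1,\lambda}=\{[F_1\cdots F_r] \mid 0\ne F_i\in[S]_{d_i}\}\subset\PP([S]_d)
\]
of $\lambda$-reducible forms. Writing $N(a)=\binom{a+n-1}{n-1}$, its dimension is $\sum_i (N(d_i)-1)$. The secant variety $\sigma_\ell(\X_{n-1,\lambda})$ is the closure of the set of sums of $\ell$ such forms. Counting parameters gives
\begin{equation}\label{eq:expected}
\dim\sigma_\ell(\X_{n-1,\lambda})\le\min\{N(d),\ \ell(\dim\X_{n-1,\lambda}+1)\}-1,
\end{equation}
and the secant variety is called \emph{defective} if the inequality is strict. Finding these dimensions is the analogue, for products, of the Waring problem for general forms solved by Alexander and Hirschowitz \cite{AH}.

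Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin \cite[Conjecture 1.1]{C+} proposed a formula for the dimension for all $n$, $\ell$ and $\lambda$. Put $s=d_2+\dots+d_r$. If $d_1\ge s$, any two general tangent spaces meet, so a secant variety with $\ell\ge2$ is defective unless it is the whole space. They predict that there is no other source of defects.

\begin{conj}[{\cite[Conjecture 1.3(a)]{C+}}]\label{conj}
If $d_1<d_2+\dots+d_r$, then equality holds in \eqref{eq:expected} for every $\ell$.
\end{conj}

For $\lambda=[1,\dots,1]$ this had been suggested by Arrondo and Bernardi \cite{AB}. That case was proved by Abo \cite{Abo} for $n=3$, and by Torrance and Vannieuwenhoven \cite{TV} for $n=4$ and for $d=3$. For arbitrary partitions, the known results concern restricted ranges of $\ell$. The case $n=3$, $\ell=2$ is treated in \cite{CGGS}, and \cite{C+} covers, among other cases, $\ell\le n/2$ and $\ell\ge N(s)$. A general theorem of Taveira Blomenhofer and Casarotti \cite{BC} on invariant varieties gives equality in \eqref{eq:expected} when $\ell$ is at distance at least $\tau$ from $N(d)/\tau$, where $\tau=\dim\X_{n-1,\lambda}+1$. This is strong for fixed $\lambda$ and large $n$. For factors of large degree, however, the excluded interval contains every $\ell$ of interest: if $\lambda=[e,\dots,e]$ with $r$ and $n$ fixed, then $N(d)/\tau$ stays bounded while $\tau$ grows with $e$. A different conjecture from \cite{C+}, on the variety of all reducible forms, was proved in \cite{BBOV}.

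Our main result has no restriction on $\ell$ and no bound on the degrees of the factors.

\begin{thm}\label{thm:main}
For each $n\ge3$ there is a constant $K_n$ with the following property. If
\begin{equation}\label{eq:balanced}
\dim\X_{n-1,\lambda}\ \ge\ K_n\binom{d_1+n-1}{n-1},
\end{equation}
then no secant variety of $\X_{n-1,\lambda}$ is defective. In particular, the least number of $\lambda$-reducible forms whose sum is a general form of degree $d$ is
\[
\left\lceil \binom{d+n-1}{n-1}\Big/(\dim\X_{n-1,\lambda}+1)\right\rceil .
\]
\end{thm}

\begin{cor}\label{cor:main}
Fix $n\ge3$. Conjecture \ref{conj} and the dimension formula \cite[Conjecture 1.1]{C+} are true, for every $\ell$, for the following partitions:
\begin{itemize}
\item[(a)] all partitions satisfying \eqref{eq:balanced};
\item[(b)] all partitions with at least $2^nK_n$ parts of size at least $d_1/2$, and so for $\lambda=[e,\dots,e]$ with $r\ge2^nK_n$ and $e$ arbitrary;
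\item[(c)] a proportion of the partitions of $d$ that tends to $1$ as $d\to\infty$.
\end{itemize}
\end{cor}

We prove both statements in Section \ref{sec:dimension}. They do not settle Conjecture \ref{conj} in full. The constant $K_n$ is effective but large, and partitions with few parts or with one dominant part are not covered.

The paper \cite{C+} also relates reducible forms to Fr\"oberg's Conjecture \cite{Fro} on ideals of general forms. Fr\"oberg, Lundqvist, Oneto and Shapiro \cite[Problem F]{FLOS} asked whether general products of linear forms, with prescribed multiplicities, already have the conjectured Hilbert series. Shapiro \cite{Sha} gave counterexamples with repeated factors, and Nenashev \cite{Nen} and Wang \cite{Wan} obtained positive cases. For products without repeated factors, our method gives a result that is uniform in the degree. As usual, $|\cdot|^+$ deletes the first term of a series with a non-positive coefficient, and all later terms.

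\begin{thm}\label{thm:split}
For each $n\ge3$ there is a constant $L_n$ with the following property. If $s\ge1$, $\ell\ge L_n$, and $I\subset S$ is generated by $\ell$ general products of $s$ linear forms, then the Hilbert series of $S/I$ is
$\left|(1-t^s)^\ell/(1-t)^n\right|^+$.
\end{thm}

We now describe the approach. By Terracini's Lemma, one has to find the span of $\ell$ general tangent spaces. We first divide the monomials of degree $d$ into small clusters, one for each tangent space. This uses the cutting method of Dumnicki \cite{Dum}, which is close to Draisma's tropical method \cite{Dra}. A cluster then degenerates to a monomial basis of an artinian local algebra $A$. In $A$ the product $F=F_1\cdots F_r$ is a unit, so we may divide the tangent space by it. What remains is the space of fractions
\[
\frac{G_1}{F_1}+\dots+\frac{G_r}{F_r},\qquad \deg G_i\le d_i,
\]
in which each summand depends on only one factor.

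The main new step is a degeneration of these fractions. We split a linear factor off some $F_i$ and move its hyperplane towards the origin. In the limit, part of the tangent space falls into the socle of $A$, where multiplication by the remaining factors has no effect. We are left with a problem of the same kind, for a smaller algebra and with $d_i$ lowered by one. No dimension is lost, and no divisibility condition is needed. A combinatorial estimate shows that this can be repeated until all factors are linear, and the linear case is an interpolation problem for critical points.

Section \ref{sec:cutting} contains the reduction to a local algebra. Section \ref{sec:linear} treats linear factors, and Section \ref{sec:local} treats factors of arbitrary degree. The theorems above are deduced in Sections \ref{sec:dimension} and \ref{sec:split}. We list some remaining problems in Section \ref{sec:questions}.

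\section{Cutting and the Passage to a Local Algebra}\label{sec:cutting}

After fixing notation, we prove two lemmas. The first separates the tangent spaces from one another, and the second makes the problem for each of them local.

\begin{nota}
Put $m=n-1$ and $P=\kk[x_1,\dots,x_m]$. Setting $x_n=1$ identifies $[S]_a$ with the space $P_{\le a}$ of polynomials of degree at most $a$. Its dimension $N(a)=\binom{a+m}{m}$ satisfies
\begin{equation}\label{eq:N}
\frac{(a+1)^m}{m!}\le N(a)\le(a+1)^m,\qquad N(a')\ge\delta^mN(a)\quad\text{if } a'\ge\delta a,\ 0<\delta\le1 .
\end{equation}
We identify a monomial with its exponent vector, and write $\langle R\rangle$ for the span of a set $R$ of monomials. Projection to $\langle R\rangle$ means deleting all other monomials.

A \emph{diagram} is a finite set $D$ of monomials of $P$ that contains all divisors of its elements. Its \emph{degree} is the largest degree of an element. The monomials outside $D$ span an ideal, and the quotient $A_D$ is an artinian local algebra with basis $D$. We will often use the following observation:
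\begin{equation}\label{eq:omit}
\begin{gathered}
\text{if $D$ omits a monomial of degree $h\le a$, then}\\
\text{it omits at least $N(a-h)$ monomials of degree at most $a$.}
\end{gathered}
\end{equation}
\end{nota}

The determinant argument for part (b) of the next lemma is that of \cite{Dum}.

\begin{lem}\label{lem:cut}
Let $N(j)=\tau_1+\dots+\tau_q$, where the $\tau_a$ are integers with $1\le\tau_a\le\tau$. Then the monomials of $[S]_j$ can be partitioned into sets $R_1,\dots,R_q$, with $|R_a|=\tau_a$, so that:
\begin{itemize}
\item[(a)] The monomials in each $R_a$ have a common divisor of degree at least $j-2m(m+1)\tau^{1/m}$.
\item[(b)] Let $W_1,\dots,W_q\subset[S]_j$ be subspaces, and let $\rho_a$ be the rank of the projection $W_a\to\langle R_a\rangle$. Then there are diagonal matrices $g_a\in GL_n$ with $\dim\sum_a g_aW_a\ge\sum_a\rho_a$.
\end{itemize}
\end{lem}

\begin{proof}
View the monomials as the set $\Delta=\{\gamma\in\N^m : |\gamma|\le j\}$. A \emph{cut} of $E\subset\Delta$ is a partition $E=E'\sqcup E''$ for which some $w\in\mathbb Z^m$ satisfies $w\cdot\gamma'<w\cdot\gamma''$ for all $\gamma'\in E'$ and $\gamma''\in E''$.

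Any partition obtained by successive cuts satisfies (b). Indeed, suppose that $W'$ has rank $\rho'$ on $E'$ and that $W''$ has rank $\rho''$ on $E''$. Choose nonzero minors of these sizes, with column sets $B'\subset E'$ and $B''\subset E''$. Apply $x_i\mapsto t^{w_i}x_i$ to $W'$, and form the minor with all the chosen rows and with columns $B'\cup B''$. In its Laplace expansion, only the product of the two chosen minors carries the lowest power of $t$. So a translate of $W'$, together with $W''$, has rank at least $\rho'+\rho''$ on $E$. Now use induction on the number of cuts.

We choose the cuts so that (a) holds. Let $h=\lceil\tau^{1/m}\rceil$. Each set $E$ that we produce will come with a sublist of the $\tau_a$ whose sum is $|E|$, and with integers $u_i\ge-1$ and $v_i>u_i+h$ such that
\[
\Delta\cap\prod_{i=1}^m(u_i,v_i)\ \subset\ E\ \subset\ \prod_{i=1}^m[u_i,v_i].
\]
We begin with $E=\Delta$, $u_i=-1$ and $v_i=j+h+1$.

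Suppose that $v_i-u_i>3h$ for some $i$, and that $u_1+\dots+u_m+(m+1)h\le j$. Order $E$ by $\gamma_i$, breaking ties lexicographically. The elements with $u_i+h<\gamma_i\le u_i+2h$ are consecutive. There are at least $h^m\ge\tau$ of them, since we may choose $u_k<\gamma_k\le u_k+h$ freely for $k\ne i$. Hence one of them ends an initial segment $E'$ whose size is a partial sum of the sublist. Let $c$ be its $i$-th coordinate. Cut $E$ into $E'$ and its complement $E''$, replacing $v_i$ by $c$ for $E'$ and $u_i$ by $c$ for $E''$. The required conditions are preserved.

The boxes shrink, so this process stops. When it stops at $E$, we have $0\le\gamma_i-u_i\le(m+1)h$ for all $\gamma\in E$ and all $i$. The corresponding monomials of $[S]_j$ therefore have a common divisor of degree at least $j-m(m+1)h$, and $h\le2\tau^{1/m}$. Finally, cut $E$ lexicographically into sets of the sizes in its sublist.
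\end{proof}

\begin{lem}\label{lem:borel}
Let $\mathcal T$ be a $GL_n$-stable collection of subspaces of $[S]_j$. Let $R$ be a set of monomials of $[S]_j$ with a common divisor of degree $j-b$. Suppose that, for every diagram $D$ of degree at most $b$ with $|D|=|R|$, some member of $\mathcal T$ maps onto $A_D$. Then some member of $\mathcal T$ projects onto $\langle R\rangle$.
\end{lem}

\begin{proof}
Let $Q=\kk[X_1,\dots,X_n]$ be dual to $S$ under differentiation. Consider the pairs
\[
([G],\Phi)\in\PP([Q]_{j-b})\times\operatorname{Gr}(|R|,[Q]_b)
\]
such that every $T\in\mathcal T$ is annihilated by some nonzero element of $G\Phi$. They form a closed $GL_n$-stable set $Z$. The span of the monomials dual to $R$ has the form $G\Phi$, so it is enough to show that $Z$ is empty.

Suppose it is not. The diagonal matrices and the substitutions $X_i\mapsto X_i+cX_n$, for $i<n$, generate a connected solvable group. By Borel's fixed point theorem, this group fixes a point of $Z$. At that point $[G]=[X_n^{j-b}]$, and $\Phi$ is spanned by monomials and is stable under the operators $X_n\,\partial/\partial X_i$. Thus
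\[
D=\{x^\gamma : X^\gamma X_n^{b-|\gamma|}\in\Phi\}
\]
is a diagram. The annihilator of $G\Phi$ is the kernel of $[S]_j\to A_D$. So no member of $\mathcal T$ maps onto $A_D$, contrary to the hypothesis.
\end{proof}

\section{Linear Factors and Critical Points}\label{sec:linear}

In this section we prove the interpolation statement to which the local problem will be reduced. A polynomial is \emph{critical} at $p\in\kk^m$ if its gradient vanishes at $p$. For a subspace $\Psi\subset P$, let $\Psi_c$ be the subspace of elements that are critical at $c$ general points. Throughout the section, $M=\binom{b+m-1}{m-1}$.

The first lemma solves the problem up to a bounded error. Its proof is a stationarity argument of the kind used in \cite{Adl,Nen,BC}.

\begin{lem}\label{lem:window}
Let $\Psi\subset P_{\le b}$ contain no nonzero constant, and assume $\dim\Psi\ge(m+1)M$. Then the sequence $\rho_c=\dim\Psi_c-\dim\Psi_{c+1}$ is equal to $m$ up to some index, and from there decreases strictly until it reaches $0$. In particular:
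\begin{itemize}
\item[(a)] if $cm\le\dim\Psi-m^2$, then $\dim\Psi_c=\dim\Psi-cm$;
\item[(b)] if $cm\ge\dim\Psi+m^2$, then $\Psi_c=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E(p_1,\dots,p_c)$ be the span, over the field $\kk(x_1,\dots,x_m)$, of the gradients of the elements of $\Psi$ that are critical at $p_1,\dots,p_c$. For general points its dimension is $\rho_c$. So $\rho_c$ is non-increasing, and it vanishes only if $\Psi_c=0$.

We first note that a subspace of $P_{\le b}$ whose gradients have rank less than $m$ has dimension at most $M$. Such a subspace is killed by a nonzero derivation $\xi$ of $P$. Choose $l=x_i-a$ not dividing $\xi(l)$. If $l^k\psi$ is in the subspace, with $k\ge1$ and $l\nmid\psi$, then $k\xi(l)\psi+l\xi(\psi)=0$, which is impossible. So restriction to $l=0$ is injective, and the bound follows.

Let $c_0$ be the first index with $\rho_{c_0}<m$. Then $\dim\Psi-mc_0=\dim\Psi_{c_0}\le M$, so $c_0\ge M$. Suppose that $\rho_c=\rho_{c+1}>0$ for some $c\ge c_0$. Then $E(p_1,\dots,p_{c+1})$ does not change when any one of the general points is omitted. Exchanging points one at a time, we get $E(p_1,\dots,p_c)=E(p'_1,\dots,p'_c)$ for $2c$ general points. Hence $E(p_1,\dots,p_c)$ is a fixed space $E$ for general points. It follows that $\Psi_c$ lies in the fixed subspace $\{\psi\in\Psi:\nabla\psi\in E\}$, whose dimension is at most $M$. A general critical point imposes at least one condition on any nonzero subspace of $\Psi$. Since $c\ge M$, we get $\Psi_c=0$, a contradiction.

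This proves the first assertion. It gives $\dim\Psi-m^2\le mc_0\le\dim\Psi$ and $\Psi_{c_0+m}=0$, which imply (a) and (b).
\end{proof}

To remove the error we put some of the points on a hyperplane, as in the Horace method \cite{AH}.

\begin{prop}\label{prop:linear}
For each $m\ge2$ there are $\eta>0$ and $b_*$ with the following property. Let $b\ge b_*$, and let $\Phi\subset P_{\le b}$ be a subspace containing the constants, with
\[
\dim\Phi=1+rm\ge(1-\eta)N(b).
\]
Then every element of $\Phi$ that is critical at $r$ general points is constant.
\end{prop}

\begin{proof}
For $m=2$, take $\eta=1/2$ and $b$ large, and apply Lemma \ref{lem:window} to a complement of the constants. The nonzero $\rho_c$ add up to $2r$, and all of them equal $2$ except for at most one that equals $1$. So all of them equal $2$, as required.

Let $m\ge3$, and use induction on $m$. The subspaces $\Phi$ for which the conclusion fails form a closed set, stable under translations and diagonal matrices. By Borel's fixed point theorem we may assume that $\Phi=\langle D\rangle$ for a diagram $D$. Let $\delta>0$ be small, and take $\eta<\delta^m$. By \eqref{eq:N} and \eqref{eq:omit}, $D$ contains all monomials of degree at most $(1-\delta)b$.

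\emph{Step 1: adjusting a residue.} We must show that the matrix with entries $\gamma_i\,p_a^\gamma$ is invertible for some points $p_1,\dots,p_r$. Its rows are indexed by the pairs $(a,i)$ and its columns by the nonzero $\gamma\in D$. Put $p_r=(t^{w_1},\dots,t^{w_m})$ and expand along the corresponding $m$ rows. If $D$ contains a unique basis $B$ of $\mathbb Q^m$ of least total $w$-weight, the expansion shows that it suffices to treat $D\setminus B$ and $r-1$ points. This reduction is valid for any set of monomials, so it can be repeated.

First let $w_m=1$, and let the other weights be equal and very large. Apply the reduction $4m$ times. The basis removed at the $k$-th application is
\[
\{x_1x_m^{k-1},\ \dots,\ x_{m-1}x_m^{k-1},\ x_m^k\}.
\]
Next let $w_m=1$ and $w_1=3m$, and let $w_2,\dots,w_{m-1}$ be equal and very large. A basis of least weight then consists of two monomials in $x_1,x_m$ and, for each $1<i<m$, the product of $x_i$ with a monomial in $x_1,x_m$. For $1\le k\le m-2$, the unique such basis at the $k$-th application is
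\[
\{x_m^{4m+k},\ x_1^2x_m^{k-1}\}\ \cup\ \{x_1x_ix_m^{k-1} : 1<i<m\}.
\]
It contains exactly one monomial not divisible by $x_1$. We can therefore prescribe the number of remaining monomials not divisible by $x_1$, modulo $m-1$.

Thus, after removing at most $5m^2$ monomials, we reach a set $D'$ containing $1$ with
\[
|D'|=1+r'm,\qquad |D'_0|=1+u(m-1)
\]
for some integers $r'$ and $u$. Here $D'_k$ is the set of monomials of $D'$ in which $x_1$ has exponent $k$. It suffices to treat $D'$ and $r'$ points.

\emph{Step 2: specializing to a hyperplane.} By taking $\delta$ small and $b$ large, we can make $|D'_0|/M$ and $|D'_1|/M$ as close to $1$ as we wish. So we may assume that the induction hypothesis applies to $\langle D'_0\rangle\subset\kk[x_2,\dots,x_m]$. Since $m\ge3$ gives $u\le M/2$, we may also assume that
\[
m^2\le u\le|D'_1|-m^2 .
\]
Put $c=r'-u$, $\Psi=\langle D'\setminus D'_0\rangle$ and $\Psi'=\langle D'\setminus(D'_0\cup D'_1)\rangle$. Then $\dim\Psi=cm+u$ and $\dim\Psi'\le cm-m^2$. Both dimensions exceed $(m+1)M$ for large $b$. Choose $c$ general points. Lemma \ref{lem:window} gives
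\[
\dim\Psi_c=u,\qquad\Psi'_c=0 .
\]
Let $H$ be the hyperplane $x_1=0$. The second equality says that $\psi\mapsto(\partial\psi/\partial x_1)|_H$ is injective on $\Psi_c$.

Choose the remaining $u$ points to be general in $H$, and let $\phi\in\langle D'\rangle$ be critical at all $r'$ points. By induction $\phi|_H$ is constant. After subtracting this constant, we have $\phi\in\Psi_c$. Then $(\partial\phi/\partial x_1)|_H$ lies in a fixed $u$-dimensional space of functions on $H$ and vanishes at $u$ general points. So it is zero, and hence $\phi=0$.
\end{proof}

\section{Factors of Arbitrary Degree}\label{sec:local}

We now solve the local problem. To prove Theorems \ref{thm:main} and \ref{thm:split} together, we fix $\epsilon\in\{0,1\}$. The first theorem uses $\epsilon=0$, and the second uses $\epsilon=1$.

\begin{defn}
Let $\e=(e_1,\dots,e_r)$ be a tuple of non-negative integers. We say that $\e$ \emph{spans} a diagram $D$ if
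\[
\frac{P_{\le e_1}}{F_1}+\dots+\frac{P_{\le e_r}}{F_r}=A_D
\]
for some $F_1,\dots,F_r$, where $F_i$ is a product of $e_i+\epsilon$ polynomials $1-l$, with each $l$ a linear form (possibly zero). We set
\[
\tau(\e)=\begin{cases}1+\sum_i(N(e_i)-1)&\text{if }\epsilon=0,\\ \sum_iN(e_i)&\text{if }\epsilon=1.\end{cases}
\]
\end{defn}

If $\e$ spans $D$, then $|D|\le\tau(\e)$. The main result of this section is a converse.

\begin{thm}\label{thm:local}
For all $m\ge2$ and $\kappa\ge m$ there is an integer $K$ with the following property. Suppose that
\begin{equation}\label{eq:local}
\sum_i(N(e_i)-1)\ \ge\ K\,N(\max_ie_i).
\end{equation}
Then $\e$ spans every diagram that has at most $\tau(\e)$ elements and degree at most $\kappa\,\tau(\e)^{1/m}$.
\end{thm}

For $\epsilon=0$, spanning implies that a general element of $A_D$ is a product of $r$ polynomials of degrees at most $e_1,\dots,e_r$.

The proof alternates two operations on diagrams. Write $y=x_m$ and $z=(x_1,\dots,x_{m-1})$. The $k$-th \emph{layer} of $D$ is
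\[
\{\alpha\in\N^{m-1} : |\alpha|\le k,\ z^\alpha y^{k-|\alpha|}\in D\}.
\]
We call $D$ \emph{compressed} if every layer is a down-set, that is, closed under decreasing coordinates.

For a finite set $X\subset\N^{m-1}$, define $C_i(X)$ by replacing the points of $X$ on each line parallel to the $i$-th axis by the same number of lowest points of that line. Put $C=C_{m-1}\circ\dots\circ C_1$. These are the usual compression operators. They preserve cardinalities and inclusions. If $X$ is fixed by $C_i$, then so is $C_{i'}(X)$, and hence $C(X)$ is always a down-set. Finally, if $X$ is a union of cubes of the grid of side $g$, then so is $C(X)$.

\begin{lem}\label{lem:compress}
Applying $C$ to each layer of a diagram $D$ gives a compressed diagram $D'$. If $\e$ spans $D'$, then it spans $D$.
\end{lem}

\begin{proof}
It suffices to show that applying one $C_i$ gives a diagram with the second property. Let $J$ be the ideal spanned by the monomials outside $D$. Let $J'$ be the limit, as $t\to0$, of its images under the substitution $y\mapsto x_i+ty$. Then $J'$ is a homogeneous ideal.

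The ideal $J$ is a direct sum of spaces $uV$, where $u$ is a monomial in the variables other than $x_i$ and $y$, and $V$ is spanned by some number $v$ of monomials in $x_i,y$ of a common degree $h$. By Vandermonde's determinant, a nonzero combination of $v$ distinct powers of $1+y$ vanishes at $y=0$ to order less than $v$. So the limit of $V$ is spanned by the $x_i^{h-a}y^a$ with $a<v$. Thus $J'$ is a monomial ideal, and the monomials outside it are obtained by applying $C_i$ to the layers of $D$. The lemma follows, because spanning is an open condition on the ideal and is invariant under linear changes of variables.
\end{proof}

The second operation is the degeneration described in the introduction.

\begin{lem}\label{lem:peel}
Let $e=e_i\ge1$, and let $\e^-$ be obtained from $\e$ by lowering $e_i$ by one. Let $D$ be a compressed diagram containing all monomials of degree at most $e$. For $|\alpha|\le e$, let $h_\alpha$ be maximal such that $\sigma_\alpha=z^\alpha y^{h_\alpha}$ lies in $D$. Then
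\[
D^-=D\setminus\{\sigma_\alpha : |\alpha|\le e\}
\]
is a diagram, and $|D|-|D^-|=\tau(\e)-\tau(\e^-)$. If $\e^-$ spans $D^-$, then $\e$ spans $D$.
\end{lem}

\begin{proof}
By definition $y\sigma_\alpha\notin D$. Since $D$ is compressed, also $x_k\sigma_\alpha\notin D$ for $k<m$. Hence $\sigma_\alpha$ is in the socle of $A_D$, and $D^-$ is a diagram. The number of $\alpha$ is $N(e)-N(e-1)$, which gives the count.

Choose denominators for which $\e^-$ spans $D^-$. Let $G$ be the $i$-th of them, and let $U\subset A_D$ be the corresponding space of fractions. Then $U$ and the $\sigma_\alpha$ together span $A_D$.

For $t\ne0$ put $F_i=(1-y/t)G$, and keep the other denominators. The resulting space of fractions for $\e$ contains $U$. For $|\alpha|\le e$, it also contains the element
\[
\frac{t^{h_\alpha}z^\alpha}{F_i}=G^{-1}\sum_{h=0}^{h_\alpha}t^{h_\alpha-h}z^\alpha y^h
\]
of $A_D$. The right-hand side is a polynomial in $t$. Its value at $t=0$ is $G^{-1}\sigma_\alpha=\sigma_\alpha$, because $G(0)=1$ and $\sigma_\alpha$ is in the socle. So for general $t$ these elements and $U$ span $A_D$.
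\end{proof}

By a \emph{step} we mean the following operation on a pair $(D,\e)$ with $D$ compressed: apply Lemma \ref{lem:peel} to a largest entry $e$ of $\e$, and then apply Lemma \ref{lem:compress}. A step is possible if $e\ge1$ and $D$ contains all monomials of degree at most $e$. To continue taking steps, we must show that the low degrees of $D$ are not used up too early.

\begin{lem}\label{lem:waste}
There is a constant $c_m$, depending only on $m$, with the following property. Consider a sequence of consecutive steps, each applied to a diagram of degree $k$, and suppose that all entries of the tuples are at most $E\le k$. Then these steps remove at most $c_mEk^{m-2}$ monomials of degree less than $k$.
\end{lem}

\begin{proof}
Put $\Delta_e=\{\alpha\in\N^{m-1}:|\alpha|\le e\}$. A step with largest entry $e$ replaces the $k$-th layer $X$ by $C(X\setminus\Delta_e)$. If $\Delta_e\subset X$, it removes only monomials of degree $k$. Otherwise we call the step \emph{wasteful}. It removes at most $(e+1)^{m-1}$ monomials.

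Fix $q$ with $2^q\le E$, and consider the steps with $2^q\le e<2^{q+1}$. They are consecutive, since $e$ never increases. Divide $\N^{m-1}$ into the cubes of the grid of side $g=\lceil2^q/m\rceil$, and let $\psi(X)$ be the number of cubes that meet $X$. The cube at the origin lies in $\Delta_e$, and it meets the nonempty down-set $X$. So $X\setminus\Delta_e$ lies in a union of $\psi(X)-1$ cubes, and the same is true of $C(X\setminus\Delta_e)$. Thus each of these steps lowers $\psi$.

At the first wasteful step among them, $X$ omits a point of $\Delta_e$. Since $X$ is a down-set, each of its points has some coordinate less than $2^{q+1}\le2mg$. All coordinates are at most $k$. Therefore
\[
\psi(X)\le 2m(m-1)(k/g+1)^{m-2}=O\big((k/2^q)^{m-2}\big),
\]
with an implied constant depending only on $m$. This bounds the number of wasteful steps in the range, so they remove $O(2^qk^{m-2})$ monomials. Summing over $q$ proves the lemma.
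\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\eta$ and $b_*$ be as in Proposition \ref{prop:linear}, with $\eta<2^{-m}$. Put $\theta=(2\kappa)^{-m}$. Choose $\delta>0$, and then integers $B$ and $K$, such that
\[
\delta\le\frac\theta4,\quad c_m\delta\le\frac{\eta\theta^m}{m!},\qquad
B\ge\max\Big\{\frac1\delta,\frac{b_*+2}\theta\Big\},\qquad
K>\max\Big\{N(B),\ 2\,m!\Big(\frac2\delta\Big)^m\Big\}.
\]

Let $\tau=\tau(\e)$, $b_0=\lfloor\kappa\tau^{1/m}\rfloor$ and $b_{i+1}=\lfloor\theta b_i\rfloor$. By \eqref{eq:N} we have $N(b_0)\ge\tau\ge K$, so $b_0>B$. We may enlarge the given diagram $D$ to one of degree at most $b_0$ with exactly $\tau$ elements. By Lemma \ref{lem:compress} we may assume that it is compressed. It then contains all monomials of degree at most $b_1$, since otherwise \eqref{eq:omit} would give
\[
\tau\le N(b_0)-N(b_0-b_1)\le b_1(b_0+1)^{m-1}\le2^{m-1}\theta b_0^m<\tau .
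\]

We now take steps repeatedly. Every pair $(D',\e')$ that we reach satisfies $|D'|=\tau(\e')$. By Lemmas \ref{lem:compress} and \ref{lem:peel}, it is enough to reach one in which $\e'$ spans $D'$.

\emph{The entries stay small.} Suppose that the largest entry of $\e'$ is $E\ge2$. We always lower a largest entry, so $e'_a\ge\min\{e_a,E-1\}$ for all $a$. In either case of the minimum,
\[
N(e'_a)-1\ \ge\ \frac{(N(E-1)-1)(N(e_a)-1)}{N(\max_ie_i)} .
\]
Summing over $a$, and using \eqref{eq:local} and \eqref{eq:N}, we obtain
\begin{equation}\label{eq:size}
|D'|\ \ge\ K(N(E-1)-1)\ \ge\ \frac{KE^m}{2\,m!}.
\end{equation}
If $D'$ has degree at most $b_i$, where $b_i>B$, then $|D'|\le(2b_i)^m$, and so
\begin{equation}\label{eq:E}
E\le\delta b_i\le b_{i+1}/2 .
\end{equation}
These inequalities also hold when $E\le1$, because $B\ge1/\delta$.

\emph{The low degrees stay full.} For each $i$ with $b_i>B$, let stage $i$ consist of the steps taken while the degree of the diagram lies in $(b_{i+1},b_i]$. Suppose that, at the start of stage $i$, the diagram contains all monomials of degree at most $b_{i+1}$. We have checked this for $i=0$.

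Compression preserves the number of monomials of each degree. So, by Lemma \ref{lem:waste} and \eqref{eq:E}, at any time during the stage the number of monomials of degree at most $b_{i+1}$ has dropped by at most
\[
b_i\cdot c_m(\delta b_i)\,b_i^{m-2}\ \le\ \frac{\eta(\theta b_i)^m}{m!}\ \le\ \eta N(b_{i+1}).
\]
Since $\eta<2^{-m}$, it follows from \eqref{eq:N} and \eqref{eq:omit} that the diagram still contains all monomials of degree at most $b_{i+1}/2$. By \eqref{eq:E}, the next step is therefore possible unless all entries are zero. If the stage is completed, the diagram has degree at most $b_{i+1}$ and at least $(1-\eta)N(b_{i+1})$ elements. It contains all monomials of degree at most $b_{i+2}\le b_{i+1}/2$, so the argument continues with stage $i+1$.

\emph{Conclusion for $\epsilon=0$.} The diagrams always have more than one element, so the entries are never all zero. Hence all stages are completed. Let $b$ be the first $b_i$ with $b_i\le B$. Then $b\ge\theta B-1\ge b_*$. We have reached a diagram $D'$ of degree at most $b$ with $|D'|\ge(1-\eta)N(b)$. Since $|D'|\le N(B)<K$, inequality \eqref{eq:size} shows that each entry of $\e'$ is $0$ or $1$. If $r'$ entries equal $1$, then $|D'|=1+r'm$.

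For denominators $1-p_a\cdot x$, the space of fractions is spanned by $1$ and the elements $x_i/(1-p_a\cdot x)$. For $\gamma\ne0$, the coefficient of $x^\gamma$ in $x_i/(1-p\cdot x)$ is
\[
\frac{(|\gamma|-1)!}{\gamma_1!\cdots\gamma_m!}\cdot\frac{\partial p^\gamma}{\partial p_i}.
\]
Up to nonzero column factors, these coefficients form the matrix of the conditions for an element of $\langle D'\setminus\{1\}\rangle$ to be critical at $p_1,\dots,p_{r'}$. By Proposition \ref{prop:linear}, this matrix is invertible for general points. So $\e'$ spans $D'$.

\emph{Conclusion for $\epsilon=1$.} By \eqref{eq:local} we have $r\ge K$, so $|D'|\ge r>N(B)$ at all times. The stages therefore cannot all be completed, and we reach $\e'=(0,\dots,0)$, with $|D'|=r$. The coefficient of $x^\gamma$ in $1/(1-p\cdot x)$ is a nonzero multiple of $p^\gamma$. So these elements span $A_{D'}$ as $p$ varies, and $r$ of them form a basis.
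\end{proof}

\section{The Dimension of the Secant Varieties}\label{sec:dimension}

From now on $\kappa=4m(m+1)$, and $K_n\ge2$ is the corresponding constant in Theorem \ref{thm:local}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $F=F_1\cdots F_r$ with $0\ne F_i\in[S]_{d_i}$, let
\[
T_F=\sum_{i=1}^r\frac F{F_i}\,[S]_{d_i}.
\]
This is the image of the differential of the multiplication map at $(F_1,\dots,F_r)$. These spaces form a $GL_n$-stable collection $\mathcal T$. By Terracini's Lemma and semicontinuity, $\dim\sigma_\ell(\X_{n-1,\lambda})+1$ is the largest dimension of a sum of $\ell$ members of $\mathcal T$.

Take $\epsilon=0$ and $\e=(d_1,\dots,d_r)$. Then $\tau=\tau(\e)=\dim\X_{n-1,\lambda}+1$, and \eqref{eq:balanced} is condition \eqref{eq:local}. Let $D$ be a diagram with at most $\tau$ elements and of degree at most $\kappa\tau^{1/m}$. Take the denominators given by Theorem \ref{thm:local}, and homogenize them to forms $F_i$ of degrees $d_i$. The image of $T_F$ in $A_D$ is $F\cdot\sum_iP_{\le d_i}/F_i$. This is all of $A_D$, because $F$ is a unit.

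Write $N(d)=\tau_1+\dots+\tau_q$, with $\tau_1=\dots=\tau_{q-1}=\tau$ and $1\le\tau_q\le\tau$. Let $R_1,\dots,R_q$ be as in Lemma \ref{lem:cut}. By Lemma \ref{lem:cut}(a), Lemma \ref{lem:borel} and the preceding paragraph, for each $a$ some member of $\mathcal T$ projects onto $\langle R_a\rangle$. Apply Lemma \ref{lem:cut}(b), using these members for $a\le\ell$ and the zero space for $a>\ell$. We obtain at most $\ell$ members of $\mathcal T$ whose sum has dimension at least $\min\{\ell\tau,N(d)\}$. Thus equality holds in \eqref{eq:expected}.
\end{proof}

\begin{rem}
The same proof applies to the variety of forms $F=F_1^{\mu_1}\cdots F_r^{\mu_r}$, with $\deg F_i=d_i$ and any fixed exponents $\mu_i\ge1$. Its dimension is again $\sum_i(N(d_i)-1)$, and the image of the differential is again $\sum_i(F/F_i)[S]_{d_i}$. So, under \eqref{eq:balanced}, none of its secant varieties is defective.
\end{rem}

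\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) The function $N(a)-1$ is superadditive. So if $d_1\ge s$, then $\dim\X_{n-1,\lambda}<2N(d_1)$. Hence \eqref{eq:balanced} forces $d_1<s$, and Conjecture \ref{conj} holds for $\lambda$ by Theorem \ref{thm:main}.

Put $\tau=\dim\X_{n-1,\lambda}+1$, and let $N(a)=0$ for $a<0$. For $d_1<s$, the integers that appear in \cite[Conjecture 1.1]{C+} are
\[
a_d=N(d)-\ell\tau,\qquad a_j=N(j)-\ell\sum_iN(j-d+d_i)\quad(s\le j<d).
\]
That conjecture says that $\sigma_\ell(\X_{n-1,\lambda})$ is the whole space if and only if some $a_j\le0$, and that otherwise it has dimension $\ell\tau-1$. In view of Theorem \ref{thm:main}, we only need to check that $a_j\le0$ implies $a_d\le0$. We have $N(a)/N(a-1)=1+m/a$ and $N(d_i-1)\ge d_i$. Also $(m-1)/d_i\ge m/d$, because $d\ge2d_i$. For $j<d$ these facts give
\[
\frac{N(j-d+d_i)}{N(j)}\le\frac{N(d_i-1)}{N(d-1)}\le\frac{N(d_i)-1}{N(d)} .
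\]
Summing over $i$ yields $a_j/N(j)\ge a_d/N(d)$, as needed.

(b) If $d_i\ge d_1/2$, then $N(d_i)-1\ge N(d_i)/2\ge2^{-n}N(d_1)$ by \eqref{eq:N}. So \eqref{eq:balanced} holds.

(c) Choose a partition of $d$ uniformly at random. Fristedt \cite{Fri} proved that, for each fixed $k$, the random variable
\[
\frac{\pi d_k}{\sqrt{6d}}-\log\frac{\sqrt{6d}}\pi
\]
has a limiting distribution as $d\to\infty$. Hence $d_k/d_1\to1$ in probability. Take $k=2^nK_n$ and apply (b).
\end{proof}

\section{Products of Linear Forms and Fr\"oberg's Conjecture}\label{sec:split}

Here we group the generators, and let each group play the role of one tangent space.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Put $c=2K_n$, $L_n=(4c+1)^m$ and $e_0=\max\{0,\lfloor s/(2c)\rfloor-1\}$. We claim that
\begin{equation}\label{eq:maxrank}
\dim[I]_{s+e}=\min\{\ell N(e),\,N(s+e)\}\qquad\text{for }0\le e\le e_0 .
\end{equation}
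For $e=0$ this holds because products of linear forms span $[S]_s$. So let $1\le e\le e_0$, which gives $2c(e+1)\le s$. Divide the $\ell$ generators into groups, each with at least $c$ and fewer than $2c$ members.

For a group with $r$ members, let $\mathcal T$ be the $GL_n$-stable collection of spaces $\sum_{i=1}^rf_i[S]_e$, where each $f_i$ is a product of $s$ linear forms. Take $\epsilon=1$ and $\e=(e,\dots,e)$ of length $r$. Then \eqref{eq:local} holds, and $\tau(\e)=rN(e)$. Given a diagram $D$ as in Theorem \ref{thm:local}, homogenize the resulting denominators to forms $F_i$ of degree $e+1$, and put
\[
f_i=x_n^{\,s-(r-1)(e+1)}\prod_{k\ne i}F_k .
\]
Each $f_i$ is a product of $s$ linear forms. In $A_D$ it equals $F_i^{-1}$ times the unit $F_1\cdots F_r$. So this member of $\mathcal T$ maps onto $A_D$.

Apply Lemma \ref{lem:cut} with $j=s+e$ and $\tau=2cN(e)$. For the $\tau_a$ we take the numbers $rN(e)$ of the successive groups, until their sum reaches $N(j)$, shortening the last one if necessary. If the groups run out first, we complete the list with ones. For every group we have $\tau\le2\tau(\e)$, so $2m(m+1)\tau^{1/m}\le\kappa\,\tau(\e)^{1/m}$. Lemma \ref{lem:borel} then shows that each group can be chosen to project onto the span of its set of monomials. Lemma \ref{lem:cut}(b) and semicontinuity give \eqref{eq:maxrank}.

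Finally, $s\le4c(e_0+1)$, so
\[
\frac{N(s+e_0)}{N(e_0)}=\prod_{i=1}^m\Big(1+\frac s{e_0+i}\Big)\le L_n\le\ell .
\]
Hence $S/I$ vanishes in degree $s+e_0$, which is less than $2s$. For $j<2s$, the coefficient of $t^j$ in $(1-t^s)^\ell/(1-t)^n$ is $N(j)-\ell N(j-s)$. The theorem now follows from \eqref{eq:maxrank}.
\end{proof}

\section{Further Questions and Comments}\label{sec:questions}

We have not tried to make $K_n$ small. Conjecture \ref{conj} predicts that $K_n=2$ suffices. A first goal would be a value independent of $n$. Our argument does not give one, since the constants in Lemma \ref{lem:cut}, Proposition \ref{prop:linear} and Lemma \ref{lem:waste} all deteriorate with the dimension.

It is natural to ask whether \eqref{eq:balanced} can be weakened to $d\ge K_nd_1$. The test case is $\lambda=[e,1,\dots,1]$. For such a partition, several tangent spaces would have to share one local algebra, and one can divide by only one of the corresponding products. In Section \ref{sec:split} we avoided this difficulty by giving the generators common linear factors. For reducible forms, each common factor brings tangent directions of its own, and we do not know how to control their limits.

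When $d_1\ge s$, the formula of \cite{C+} involves the Koszul relations among the forms $F_2\cdots F_r$, and our results say nothing about it. An extension of Lemma \ref{lem:peel} that accounts for these relations would bear both on that part of the formula and on Fr\"oberg's Conjecture in degrees $2s$ and higher.

\end{document}
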